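\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Generalized K\"ahler-Ricci solitons with minimal symmetry]
{A short proof of the classification of generalized K\"ahler-Ricci
solitons with minimal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Streets-Ustinovskiy classification of complete
four-dimensional generalized K\"ahler-Ricci solitons with nonzero Poisson
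tensor and isometry group of dimension at most one. The global step is a
covering criterion which uses only the mean value inequality. The proof needs
neither a lower Ricci curvature bound nor finite topological type.
\end{abstract}

\maketitle

\section{Introduction}

A generalized K\"ahler (GK) structure $(g,I,J)$ with torsion three-form $H$ is
a \emph{generalized K\"ahler-Ricci soliton} if some function $f$ satisfies
\begin{equation}\label{f:soliton}
\Rc-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+i_{\nabla f}H=0.
\end{equation}
These are the steady gradient solitons of generalized K\"ahler-Ricci flow.
Streets and Ustinovskiy \cite{SU} classified the complete four-dimensional
solitons with $\dim\Isom(g)\leq1$ whose Poisson tensor
$\sigma=\frac12[I,J]g^{-1}$ is not identically zero, assuming a lower Ricci
bound and finite topological type. Each non-K\"ahler solution is fibered by
circles over an explicit three-dimensional base, and is determined by a sum of
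Green's functions. This parallels the theorem that complete hyperK\"ahler
four-manifolds with a tri-Hamiltonian circle action are Gibbons-Hawking spaces
\cite{GH}, due to Bielawski \cite{Bi} in finite type and to Swann \cite{Sw} in
general.

In all three classifications the hard step is to show that the orbit space,
which is locally isometric to the base, is the whole base. Bielawski and Swann
use a theorem of Schoen-Yau \cite{SY} on conformal immersions. The argument of
\cite{SU} applies the Cheng-Yau gradient estimate to a deformation of the
metric, and studies in turn the poles of $\sigma^{-1}$, a deck group, and the
metric completions of its quotients. We replace these steps by an elementary
covering criterion (Proposition \ref{p:cover}) and a developing map which is
smooth across the zeros of $\sigma$.

We first describe the solitons. Let $a_+=2/k_+$, and let $a_-$ be either $0$ or
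$2/k_-$, where $k_\pm$ are nonzero integers. On
$N^\circ=(\R/2\pi\Z)\times\R^2$, with oriented coordinates
$(\mu_1,\mu_+,\mu_-)$, put
\begin{equation}\label{f:base}
\begin{gathered}
A=e^{a_+\mu_+},\qquad B=e^{-a_-\mu_-},\qquad e^{-f}=\frac{A+B}2,\qquad
p=\frac{B-A}{A+B},\\
q=AB\,d\mu_1^2+(A+B)(A\,d\mu_+^2+B\,d\mu_-^2).
\end{gathered}
\end{equation}
Adding an axis $\Sigma_+=\{A=0\}$, and a second axis $\Sigma_-=\{B=0\}$ if
$a_-\neq0$, gives a Riemannian orbifold $N(a_+,a_-)$ with cone angle
$2\pi/|k_\pm|$ along $\Sigma_\pm$ (\S\ref{ss:base}). For $a_-=0$ we also allow
its quotient $N(a_+,0)/\Z$ by a translation of $(\mu_1,\mu_-)$ which moves
$\mu_-$. Each smooth point $y\in N(a_+,a_-)$ has an explicit Green's function
$G_y$, given in \eqref{f:green}. The solitons have the form
\begin{equation}\label{f:ansatz}
g=e^f\left(Uq+U^{-1}\eta^2\right),\qquad d\eta=-*_qdU,
\end{equation}
where $\eta$ is a circle connection, and $I,J$ are given by Theorem \ref{t:GH}
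with $W=e^{-f}U$.

\begin{thm}\label{t:existence}
For each axis fix $l_\pm\in\Z/k_\pm\Z$ prime to $k_\pm$. Take one of the
following, where $S$ is a closed discrete subset of $N$ consisting of smooth
points, and $U$ is neither identically $0$ nor identically $\infty$.
\begin{enumerate}
\item $N=N(a_+,0)$ and $U=c+\sum_{y\in S}G_y$ with $c\geq0$.
\item $N=N(a_+,0)/\Z$, $S=\emptyset$ and $U=c>0$.
\item $N=N(a_+,a_-)$ with $a_-\neq0$, and
$U=c+\lambda(k_+^2A+k_-^2B)^{-1}+\sum_{y\in S}G_y$ with $c\geq0$, $\lambda>0$
and
\begin{equation}\label{f:integral}
\frac{\lambda}{k_+k_-}-\frac{l_+}{k_+}-\frac{l_-}{k_-}\in\Z.
\end{equation}
\end{enumerate}
Then \eqref{f:ansatz} defines a smooth complete soliton $(M^4,g,I,J,f)$ with an
effective circle action, $M/S^1=N$, and fixed point set $S$. Over
$\Sigma_\pm\setminus S$ the stabilizer is generated by $e^{2\pi il_\pm/k_\pm}$,
which rotates the normal plane by $2\pi/k_\pm$. In case (2) there is one more
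parameter, a holonomy in $S^1$.
\end{thm}

\begin{thm}\label{t:uniqueness}
Let $(M^4,g,I,J)$ be a connected complete generalized K\"ahler-Ricci soliton
with $\sigma\not\equiv0$ and $\dim\Isom(g)\leq1$. Up to scaling $g$ and
replacing $J$ by $-J$, exactly one of the following holds.
\begin{enumerate}
\item $(M,g,I)$ is hyperK\"ahler.
\item $\Isom_0(g)=S^1$, and $(M,g,I,J)$ is one of the solitons of Theorem
\ref{t:existence}.
\item $\Isom_0(g)=\R$, and $(M,g,I,J)$ is a $\Z$-cover of a soliton of Theorem
\ref{t:existence} which is a trivial circle bundle.
\end{enumerate}
If $\dim H^*(M,\R)<\infty$, then $S$ is finite.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item These statements contain \cite[Theorems 1.2 and 1.4]{SU}. The two
normalizations are conventions of \cite[\S5]{SU}, and the isometry group is to
be read there as its identity component $\Isom_0$. That the Ricci bound should
be removable was suggested in \cite[Remark 1.5]{SU}.
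\item For finite $S$ the solitons are those of \cite{SU}. The function $\til W$
of that paper is a multiple of $e^{-f}$ if $a_-=0$, and of
$e^{-f}(k_+^2A+k_-^2B)^{-1}$ otherwise. In the latter case its exceptional
solution is our constant $c$. The isotropy weights used there as labels are the
inverses of $l_\pm$ modulo $k_\pm$.
\item Case (3) of Theorem \ref{t:uniqueness} turns out to be empty (Remark
\ref{r:empty}).
\end{enumerate}
\end{rmk}

The paper is organized as follows. In \S\ref{s:background} we state the
background that we use; no result of \cite{SU} is assumed. In \S\ref{s:GH} and
\S\ref{s:solitons} we derive the local ansatz and the soliton condition. These
results are due to \cite{SU}, but they become shorter in the variables $A$, $B$
and $U$. The choice of $U$ was suggested by T-duality (cf.\ \cite[\S3.1]{SU})
with the five-brane solution \cite{CHS}, although T-duality is not used.

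The main new argument is in \S\ref{s:global}. The function
$\mathrm{dist}(\cdot,e)^{-2}$ is not integrable on the two-sphere. This fact
also ends the argument of \cite[\S5.2]{SU}, where it is combined with a
pointwise lower bound coming from the gradient estimate. We use it instead to
select a sequence of points, and then no gradient estimate is needed.

In \S\ref{s:construction} we prove the two theorems. From \cite{SU} we borrow
the ideas of lifting harmonic functions to flat four-space, of extending $I$
and $J$ by parallel transport, and of obtaining smoothness at the poles from
\eqref{f:soliton}, starting from a $C^{1,1}$ model inspired by LeBrun
\cite{LB}.

\section{Background}\label{s:background}

In this section we fix conventions and list the earlier results that we need.

\subsection{Generalized K\"ahler surfaces}

For a skew endomorphism $L$ write $\omega_L=g(L\cdot,\cdot)$. Endomorphisms act
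on one-forms through the metric. If $\omega_L$ is self-dual, then
$*(\alpha\wedge\omega_L)=L\alpha$ for every one-form $\alpha$.

A GK structure consists of two $g$-orthogonal complex structures such that
$H=-d^c_I\omega_I=d^c_J\omega_J$ is closed. The connections
$\nabla^\pm=\nabla\pm\frac12g^{-1}H$ satisfy $\nabla^+I=\nabla^-J=0$. Throughout,
$M$ is a connected four-manifold and $\sigma\not\equiv0$. Then $I$ and $J$
induce the same orientation, and with $\theta=*H$ we have
$d\omega_I=\theta\wedge\omega_I$ and $d\omega_J=-\theta\wedge\omega_J$.

The angle function $p=-\frac14\tr(IJ)$ satisfies $IJ+JI=-2p$. Hence
$K=\frac12[I,J]=IJ+p$ satisfies
\[
K^2=p^2-1,\qquad KI=-IK=J-pI,\qquad KJ=-JK=pJ-I.
\]
The zero set of $\sigma$ is $\T=\{p=\pm1\}$. On $M\setminus\T$ define
\begin{equation}\label{f:F}
F_1=-\frac{\omega_K}{1-p^2},\qquad F_+=\frac{\omega_I-\omega_J}{2(1-p)},\qquad
F_-=-\frac{\omega_I+\omega_J}{2(1+p)},\qquad \Phi=\log\frac{1-p}{1+p}.
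\end{equation}
We use three known facts.

\begin{itemize}
\item[(A)] (\cite{Po,AGG,Hi}) The tensor $\sigma$ is the real part of an
$I$-holomorphic bivector field. Thus locally $1-p^2$ is a smooth positive
multiple of $|s|^2$, with $s\not\equiv0$ holomorphic. In particular, the
complement of $\T$ in a connected open set is connected and dense. Off $\T$ the
Chern-Ricci form of $(g,I)$ is $\rho^C=-\frac12dId\log(1-p^2)$.
\item[(B)] (\cite[Theorem 2]{AGG}, \cite[Lemma 2.14]{AS}) Two $g$-orthogonal
almost complex structures with the same orientation and $|p|<1$ form a GK
structure if and only if $F_1,F_+,F_-$ are closed. In that case
$F_1-i(F_+\pm F_-)$ are holomorphic symplectic forms for $I$ and $J$
respectively.
\item[(C)] (\cite[\S2 and Proposition 3.1]{IP}, where Ricci forms have the
opposite sign) The Ricci form of $\nabla^+$ is $\rho_I=\rho^C+dI\theta$. The
Ricci tensor of $\nabla^+$ is $\Rc^+=\Rc-\frac14H^2-\frac12d^*H$, and
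$\Rc^++\nabla^+\theta=\rho_I(\cdot,I\cdot)$.
\end{itemize}

The next identities are also known (see \cite{AGG,AS}). We derive them in order
to fix the signs.

\begin{lemma}\label{l:identities}
On $M\setminus\T$ one has $dp=K\theta$, $H=dp\wedge F_1$ and
$\rho_I=-\frac12dJd\Phi$.
\end{lemma}
\begin{proof}
Apply $*d$ to $\omega_I-\omega_J=2(1-p)F_+$ to get
$(I+J)\theta=-(I-J)dp/(1-p)$. Multiplying by $I-J$ gives $K\theta=dp$. Hence
$\theta=-Kdp/(1-p^2)=*(dp\wedge F_1)$, which is the second claim. Finally
$I\theta=(J-pI)dp/(1-p^2)$, so (A) and (C) give
$\rho_I=d\bigl(Jdp/(1-p^2)\bigr)=-\frac12dJd\Phi$.
\end{proof}

\subsection{Connections}

We also use two elementary facts.

\begin{itemize}
\item[(D)] A closed two-form with periods in $2\pi\Z$ is the curvature of a
connection on a principal circle bundle. Over a connected base, two such
bundles with the same curvature are isomorphic if and only if their holonomies
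agree on loops generating $H_1$. The isomorphism is unique up to a constant
rotation.
\item[(E)] A tensor which is parallel for a smooth metric connection, away from
a closed submanifold of codimension at least two, extends smoothly. Indeed its
components are bounded, and so by the equation are all their derivatives.
\end{itemize}

\section{Generalized K\"ahler structures with a symmetry}\label{s:GH}

In this section we recover the ansatz of \cite[Theorem 1.1]{SU}. Let $X$ be a
vector field preserving $(g,I,J)$. By (B), the contractions of $X$ with
$F_1,F_+,F_-$ are closed on $M\setminus\T$. We write them as
\begin{equation}\label{f:mu}
d\mu_1=-\frac{KX^\flat}{1-p^2},\qquad d\mu_+=\frac{(I-J)X^\flat}{2(1-p)},\qquad
d\mu_-=-\frac{(I+J)X^\flat}{2(1+p)}.
\end{equation}
The action is \emph{tri-Hamiltonian} if these forms are exact. With
$\mu_2=\mu_++\mu_-$ and $\mu_3=\mu_+-\mu_-$ we have
$(1-p^2)d\mu_2=(pI-J)X^\flat$ and $(1-p^2)d\mu_3=(I-pJ)X^\flat$. Therefore
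\begin{equation}\label{f:Imu}
Id\mu_2=Jd\mu_3=d\mu_1,\qquad Jd\mu_2=X^\flat+p\,d\mu_1.
\end{equation}

\begin{thm}\label{t:GH}
Let $(\mu_1,\mu_+,\mu_-)\colon N\to\R^3$ be a local diffeomorphism, let
$|p|<1$ and $W>0$ be smooth functions on $N$, and let $\eta$ be a connection on
a principal circle bundle over $N$. Set
\begin{equation}\label{f:GH}
\begin{gathered}
g=Wh+W^{-1}\eta^2,\qquad h=(1-p^2)d\mu_1^2+2(1-p)d\mu_+^2+2(1+p)d\mu_-^2,\\
F_j=\eta\wedge d\mu_j+W*_hd\mu_j\qquad(j=1,+,-).
\end{gathered}
\end{equation}
These data come from a GK structure, by way of \eqref{f:F}, if and only if
\begin{equation}\label{f:monopole}
-d\eta=2W_1\,d\mu_+\wedge d\mu_-+((1+p)W)_+\,d\mu_-\wedge d\mu_1
+((1-p)W)_-\,d\mu_1\wedge d\mu_+,
\end{equation}
where subscripts on functions denote partial derivatives. Every GK structure
with $\T=\emptyset$ and a free tri-Hamiltonian circle action arises in this
way. The same formulas hold locally wherever $X\neq0$ and $|p|<1$.
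\end{thm}
\begin{proof}
Given a GK structure, put $W=|X|^{-2}$ and $\eta=WX^\flat$. The endomorphisms
$I-J$, $I+J$, $K$ are positive multiples of a quaternionic triple. So by
\eqref{f:mu} the coframe $\eta,d\mu_1,d\mu_+,d\mu_-$ is orthogonal and
positively oriented, and its lengths give the formula for $g$. A self-dual form
$F$ equals $\eta\wedge i_XF+*(\eta\wedge i_XF)$, which gives the formula for
$F_j$.

Conversely, given \eqref{f:GH}, the self-dual forms $\pm(1-p)F_+-(1+p)F_-$ have
square norm $2$ and inner product $2p$. They define $I$ and $J$ for which
\eqref{f:F} holds. Now $*_hd\mu_1=2d\mu_+\wedge d\mu_-$,
$*_hd\mu_+=(1+p)d\mu_-\wedge d\mu_1$ and $*_hd\mu_-=(1-p)d\mu_1\wedge d\mu_+$.
Hence the three equations $dF_j=0$ are the three components of
\eqref{f:monopole}, and (B) applies.
\end{proof}

By (D), a suitable bundle and connection exist exactly when the right side of
\eqref{f:monopole} has periods in $2\pi\Z$ and is closed, that is,
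$2W_{11}+((1+p)W)_{++}+((1-p)W)_{--}=0$.

\section{Generalized K\"ahler-Ricci solitons}\label{s:solitons}

We now show that a soliton has canonical symmetries, and that when these are
proportional the soliton has the form \eqref{f:ansatz}.

\subsection{Canonical symmetries}

Given a function $f$, set $X_I=I(\theta-df)^\sharp$ and
$X_J=-J(\theta+df)^\sharp$. For the following result see \cite{St,SU} and, in
all dimensions, \cite{ABSU}.

\begin{prop}\label{p:symmetry}
The system \eqref{f:soliton} is equivalent to $\nabla^+X_I^\flat=\rho_I$. If it
holds, then $X_I$ and $X_J$ preserve $g$, $I$ and $J$.
\end{prop}
\begin{proof}
The two equations in \eqref{f:soliton} are the symmetric and skew parts of
$\Rc^++\nabla^+df=0$. By (C) this means
$\nabla^+(\theta-df)=\rho_I(\cdot,I\cdot)$, which is the stated equation since
$\nabla^+I=0$.

Suppose it holds. Since $\rho_I$ is skew, $X_I$ is Killing. By Lemma
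\ref{l:identities} and continuity $\rho_I$ is $J$-invariant, so the endomorphism
$\nabla^+X_I$ commutes with $J$. From $\nabla^-J=0$ and
$[X_I,V]=\nabla^-_{X_I}V-\nabla^+_VX_I$ we get
$\mathcal L_{X_I}J=[J,\nabla^+X_I]=0$.

The second soliton equation says $d\theta=df\wedge\theta$. Since
$i_{X_I}\omega_I=df-\theta$, Cartan's formula gives
$\mathcal L_{X_I}\omega_I=\theta(X_I)\omega_I$. This must vanish, because $X_I$
is Killing and $|\omega_I|$ is constant. For $X_J$, interchange $I$ and $J$.
\end{proof}

\subsection{Invariant solitons}

Define $A=e^{-f}(1-p)$ and $B=e^{-f}(1+p)$.

\begin{prop}\label{p:reduction}
Let $X$ preserve $(g,I,J)$, let $a,b\in\R$, and put $a_+=b-a$ and $a_-=-a-b$.
On $M\setminus\T$ the following are equivalent:
\begin{enumerate}
\item $X_I=aX$ and $X_J=bX$;
\item $d\log A=a_+d\mu_+$ and $d\log B=-a_-d\mu_-$.
\end{enumerate}
Either condition implies \eqref{f:soliton}.
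\end{prop}
\begin{proof}
Condition (1) says
\begin{equation}\label{f:thetadf}
2\theta=(bJ-aI)X^\flat,\qquad 2df=(aI+bJ)X^\flat.
\end{equation}
Since $K$ is invertible and $K\theta=dp$, the first equation is equivalent to
$2dp=\bigl(p(aI+bJ)-bI-aJ\bigr)X^\flat$. So (1) is equivalent to
\[
2e^fd(e^{-f})=-(aI+bJ)X^\flat,\qquad 2e^fd(e^{-f}p)=-(bI+aJ)X^\flat.
\]
By \eqref{f:mu}, the difference and the sum of these equations are (2).

Assume (2). Then $d\Phi=d\log(A/B)=b\,d\mu_3-a\,d\mu_2$. Lemma
\ref{l:identities} and \eqref{f:Imu} give
\[
\rho_I=\tfrac a2(dX^\flat+dp\wedge d\mu_1)=\tfrac a2(dX^\flat-i_XH)
=a\nabla^+X^\flat,
\]
and Proposition \ref{p:symmetry} applies.
\end{proof}

Adjusting the additive constants in $\mu_\pm$ and $f$, condition (2) becomes
the first line of \eqref{f:base}. Then $q=e^{-2f}h$. Put $U=e^fW$, so that
$2W=(A+B)U$, $(1+p)W=BU$ and $(1-p)W=AU$. As $A$ depends only on $\mu_+$ and
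$B$ only on $\mu_-$, equation \eqref{f:monopole} becomes
\begin{equation}\label{f:star}
-d\eta=(A+B)U_1\,d\mu_+\wedge d\mu_-+BU_+\,d\mu_-\wedge d\mu_1
+AU_-\,d\mu_1\wedge d\mu_+=*_qdU.
\end{equation}
Thus, where $X\neq0$ and $|p|<1$, the solitons satisfying (1) are exactly the
structures \eqref{f:ansatz} with $U$ positive and $q$-harmonic. By
\eqref{f:thetadf} and \eqref{f:mu},
\begin{equation}\label{f:theta}
\theta=\tfrac12e^f(a_-A\,d\mu_+-a_+B\,d\mu_-).
\end{equation}

\subsection{The base}\label{ss:base}

For any real $a_+\neq0$ and $a_-$, let $Y_+=\C\times\R$ have coordinates
$z=e^{a_+(\mu_++i\mu_1)/2}$ and $\mu_-$. Then $A=|z|^2$ and
\[
q=a_+^{-2}\left(4B|dz|^2+dA^2\right)+(A+B)B\,d\mu_-^2.
\]
So $q$, $f$ and the form \eqref{f:theta} are smooth on all of $Y_+$.

Replacing $J$ by $-J$ sends $(\mu_1,\mu_+,\mu_-)$ to $(-\mu_1,-\mu_-,-\mu_+)$,
and interchanges $A$ with $B$ and $a_+$ with $a_-$. For $a_-\neq0$ this gives a
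second space $Y_-$, with complex coordinate $z=e^{-a_-(\mu_-+i\mu_1)/2}$.

When $a_\pm=2/k_\pm$, let $\tau_\pm$ be the rotation $z\mapsto e^{2\pi i/k_\pm}z$
of $Y_\pm$, that is, $\mu_1\mapsto\mu_1\pm2\pi$. Then
$Y_\pm/\tau_\pm=N^\circ\cup\Sigma_\pm$. By definition $N(a_+,0)=Y_+/\tau_+$,
and for $a_-\neq0$ the orbifold $N(a_+,a_-)$ is the union of the two quotients
along $N^\circ$. We say that a harmonic function $U$ has a \emph{pole} at a
smooth point $y$ if $2rU\to1$ as the $q$-distance $r$ to $y$ tends to zero.

\section{Analysis of the orbit space}\label{s:global}

In this section we determine the orbit space of a complete soliton. We prove a
general covering criterion, and then apply it to a developing map into $Y_+$.

\subsection{A covering criterion}

\begin{prop}\label{p:cover}
Let $\iota\colon N\to Y$ be a local isometry of connected Riemannian
three-manifolds. Let $U\colon N\to(0,\infty]$ be continuous, with
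$S=U^{-1}(\infty)$ discrete and $U$ harmonic on $N\setminus S$. Suppose that a
piecewise smooth path $\gamma\colon[0,\infty)\to N\setminus S$ converges in $N$
whenever $\iota\circ\gamma$ stays in a compact set and
$\int_\gamma U^{1/2}ds<\infty$. Then $\iota$ is a covering map.
\end{prop}
\begin{proof}
Let $D(x)\in(0,\infty]$ be the distance from $x$ to the set of points added to
$N$ in its metric completion. As in the Hopf-Rinow theorem, $\exp_x$ is defined
on the open ball of radius $D(x)$. If $D(x)<\infty$, there is a unit vector $e$
such that $\exp_x(te)$ tends to an added point as $t\to D(x)$.

\smallskip\noindent\textbf{Step 1} (Mean value inequality).
Fix $y_0\in Y$, and let $d\xi$ be the round probability measure on $S^2$. For
centers near $y_0$, the geodesic sphere of small radius $r$ has area element
$4\pi r^2\mathcal J\,d\xi$, where $\mathcal J=1+O(r)$ and
$\partial_r\mathcal J=O(1)$ uniformly. If $u\geq0$ is smooth and superharmonic
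on the enclosed ball, then $\int(\partial_ru)\mathcal J\,d\xi\leq0$, and so
$\frac d{dr}\int u\mathcal J\,d\xi\leq C\int u\mathcal J\,d\xi$.

Apply this on $N$ to $u=\chi_j(U)$, where $\chi_j$ is smooth, concave, equal to
the identity on $[0,j]$ and eventually constant, and let $j\to\infty$. We find
$\epsilon>0$ with the following properties. The ball
$B(y_0,3\epsilon)$ is relatively compact. At each of its points the exponential
map is a $2$-Lipschitz embedding of the $\epsilon$-ball. Finally,
\begin{equation}\label{f:mean}
\int_{S^2}U(\exp_xr\xi)\,d\xi\leq2U(x)\qquad
\text{if }\iota(x)\in B(y_0,3\epsilon)\text{ and }r<\min(\epsilon,D(x)).
\end{equation}

\smallskip\noindent\textbf{Step 2} (Choice of a segment).
Put $m=DU^{1/2}$. Suppose $x\notin S$, $\iota(x)\in B(y_0,3\epsilon)$ and
$D=D(x)\leq\epsilon$. We claim that a geodesic segment of length less than $D$,
avoiding $S$, joins $x$ to a point $x'$ with
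\begin{equation}\label{f:step}
D(x')\leq\tfrac12D(x),\qquad m(x')\leq\tfrac12m(x),\qquad
\int_x^{x'}U^{1/2}ds\leq\frac{m(x)}{4\delta},
\end{equation}
where $\delta>0$ is a universal constant.

With $e$ as above, let $d(\xi)=|(1-\delta)\xi-e|\geq\delta$. Since
$|\xi-e|^{-2}$ is not integrable on $S^2$, we can fix $\delta$ so that
$\int_{\{d\leq1/4\}}d^{-2}d\xi>64$. By \eqref{f:mean} the function
\[
\Psi(\xi)=U\bigl(\exp_x(1-\delta)D\xi\bigr)+\int_0^{1-\delta}U(\exp_xtD\xi)\,dt
\]
has mean at most $4U(x)$. So there is a set of directions of positive measure
on which
\[
d(\xi)\leq\tfrac14\qquad\text{and}\qquad\Psi(\xi)\leq\frac{U(x)}{16\,d(\xi)^2}.
\]
Choose such a $\xi$ whose segment misses the countable set $S$, and let
$x'=\exp_x(1-\delta)D\xi$. The Lipschitz bound gives $D(x')\leq2d(\xi)D$.
Together with $U(x')\leq\Psi(\xi)$, this gives the first two inequalities in
\eqref{f:step}. By Cauchy-Schwarz the integral is at most $D\Psi(\xi)^{1/2}$,
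which gives the third.

\smallskip\noindent\textbf{Step 3} (Iteration).
Suppose that $D(x_0)\leq\epsilon$ for some $x_0\notin S$ over
$B(y_0,\epsilon)$. Iterating Step 2 produces a broken geodesic of length less
than $2\epsilon$, so the iteration stays over $B(y_0,3\epsilon)$. Along this
path $\int U^{1/2}ds\leq m(x_0)/2\delta$. By hypothesis the path converges in
$N$. This is impossible, because $D$ is positive and continuous and tends to
zero at the vertices.

Hence $D\geq\epsilon$ over $B(y_0,\epsilon)$. The radial geodesics of this ball
therefore lift in both directions, and its preimage is the disjoint union of
the $\epsilon$-balls centered on $\iota^{-1}(y_0)$. Each of these maps
diffeomorphically onto it. Since $y_0$ is arbitrary and $Y$ is connected,
$\iota$ is a covering map.
\end{proof}

\subsection{The developing map}

For the rest of this section, $M$ is a complete soliton and $X$ generates an
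effective circle action of period $2\pi$ preserving $(g,I,J)$. We assume
$X_I=aX$ and $X_J=bX$ with $(a,b)\neq(0,0)$. Replacing $J$ by $-J$ if
necessary, we may assume $a_+\neq0$. If $a_-=0$ then $B$ is constant by
Proposition \ref{p:reduction}, and we normalize $f$ so that $B=1$.

Let $M_+=\{p>-1\}=\{B>0\}$. A \emph{chart} is a smooth map from an open subset
of $M_+$ to $Y_+$ which pulls back $A$, $B$ and, off $\T$, the forms $d\mu_1$
and $d\mu_-$ to the objects with the same names on $M$. By (A), two charts on a
connected set differ by a unique element of the group $\mathcal G$ consisting
of the rotations of $z$, combined with the translations of $\mu_-$ if $a_-=0$.

\begin{lemma}\label{l:chart}
Every point of $M_+$ lies in the domain of a chart $\phi$. Charts satisfy
\begin{equation}\label{f:pullback}
d\phi(X)=0,\qquad
\phi^*q=e^{-2f}\left(|X|^2g-X^\flat\otimes X^\flat\right).
\end{equation}
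\end{lemma}
\begin{proof}
Work in a small ball, with $s$ as in (A). The closed form $i_XF_-$ is smooth on
$M_+$, so it has a smooth primitive $\mu_-$, which we may choose with
$B=e^{-a_-\mu_-}$. Off $\T$ put $\mu_+=a_+^{-1}\log A$. By \eqref{f:Imu} the
function $\mu_2=\mu_++\mu_-$ is $I$-pluriharmonic there, with conjugate
$\mu_1$. Now
\[
\tfrac{a_+}2\mu_2-\log|s|=\tfrac12\log\frac A{|s|^2}+\tfrac{a_+}2\mu_-
\]
is smooth on the whole ball. It is therefore the real part of a holomorphic
function $\psi$. The smooth function $z=se^{\psi-a_+\mu_-/2}$ satisfies
$|z|^2=A$ and $d\arg z=\frac{a_+}2d\mu_1$, so $(z,\mu_-)$ is a chart. Equations
\eqref{f:pullback} hold off $\T$ by \eqref{f:mu} and \eqref{f:GH}, and
everywhere by continuity.
\end{proof}

Continuation of charts defines a holonomy map $\pi_1(M_+)\to\mathcal G$, with
image $\Gamma$. Let $\til M_+\to M_+$ be the cover corresponding to its kernel.
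Then $\Gamma$ is the deck group, and there is a $\Gamma$-equivariant developing
map $\phi\colon\til M_+\to Y_+$. The flow of $X$ lifts and preserves $\phi$.
Its time-$2\pi$ map is thus a deck transformation with trivial holonomy, which
is the identity. So the circle acts on $\til M_+$. For the hyperK\"ahler
analogue of the next lemma, see \cite{Bi} and \cite[\S3]{Sw}.

\begin{lemma}\label{l:local}
The action on $\til M_+$ is free away from a discrete set of fixed points, and
$\phi$ induces a local homeomorphism $\iota\colon\til M_+/S^1\to Y_+$. The
function $U=e^f|X|^{-2}$ is harmonic for $\iota^*q$, except for a pole at each
fixed point.
\end{lemma}
\begin{proof}
Where $X\neq0$, the map $d\phi$ is injective on $X^\perp$ by
\eqref{f:pullback}. An element of the stabilizer preserves $X$ and $\phi$, so it
acts trivially on the tangent space. Being an isometry, it is the identity.
Thus the action is free there, and $\iota$ is a local diffeomorphism. Equation
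\eqref{f:star} extends across $\T$ by continuity, so $U$ is harmonic.

At a fixed point $o$, use normal coordinates on both sides. Then $X=Lw$ with
$L$ skew. By \eqref{f:pullback}, $\phi(w)=Q(w)+O(|w|^3)$ for an invariant
quadratic map $Q$ satisfying
\[
|dQ_w(\xi)|=e^{-f(o)}|Lw|\,|\xi|\qquad\text{for }\xi\perp Lw.
\]
Split $T_o\til M_+$ into two $L$-invariant planes. If their weights had
different absolute values, then $Q$ would have no mixed terms. We would get
$dQ_w(\xi)=0$ for $w$ in a plane of nonzero weight and $\xi$ in the other, a
contradiction. By effectiveness the weights are $\pm1$, so $o$ is an isolated
fixed point. Taking $\xi=w$ gives $2|Q(w)|=e^{-f(o)}|w|^2$. Hence $2rU\to1$,
where $r=|\phi(w)|$.

This estimate also shows that, for a small ball $\mathcal B$ about $\phi(o)$,
the component $\mathcal O$ of $\phi^{-1}(\mathcal B)$ containing $o$ maps
properly to $\mathcal B$, and that only $o$ maps to the center. So
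$(\mathcal O\setminus o)/S^1\to\mathcal B\setminus\phi(o)$ is a proper local
diffeomorphism. It is a connected covering of a simply connected space, hence a
diffeomorphism. Thus $\iota$ is a homeomorphism near $o$.
\end{proof}

\subsection{The orbit space}

\begin{thm}\label{t:orbit}
The map $\iota$ is a homeomorphism onto $Y_+$. After scaling $g$, we have
$a_+=2/k_+$ and $a_-\in\{0,2/k_-\}$ for integers $k_\pm$, and $M/S^1$ is one of
the three orbifolds in Theorem \ref{t:existence}. The fixed points lie over
smooth points.
\end{thm}
\begin{proof}
Give $\til M_+/S^1$ the smooth structure and metric pulled back by $\iota$, and
let $\gamma$ be a path as in Proposition \ref{p:cover}. Its image in $Y_+$ stays
in a compact set, so along $\gamma$ the function $f$ is bounded and $B$ is
bounded away from zero. By \eqref{f:ansatz}, a horizontal lift of $\gamma$ has
finite length $\int_\gamma e^{f/2}U^{1/2}ds$. Its projection to $M$ therefore
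converges, and the limit lies in $M_+=\{B>0\}$. Hence the lift converges in
$\til M_+$, and so does $\gamma$ in the quotient. By Proposition \ref{p:cover},
$\iota$ is a covering map. Since $Y_+$ is simply connected, it is a
homeomorphism.

The circle is compact, so $\Gamma$ acts properly discontinuously on
$\til M_+/S^1=Y_+$. It is therefore discrete in $\mathcal G$. Thus $\Gamma$ is a
rotation group $\Z_k$ or, if $a_-=0$, possibly $\Z_k\times\Z$ with the second
factor moving $\mu_-$. In $Y_+/\Z_k$ the period of $\mu_1$ is $4\pi/(k|a_+|)$.
Scaling $g$ scales $\mu_1$ by the same factor, so we can make this period
$2\pi$. Then $a_+=2/k_+$ with $k_+=\pm k$.

If $a_-=0$, then $M=M_+$ and we have identified $M/S^1$. Otherwise apply the
same argument to $M_-=\{p<1\}$. The periods of $d\mu_1$ on $M\setminus\T$ form
the group $2\pi\Z$, so $a_-=2/k_-$ as well. The two quotients are glued along
$(M\setminus\T)/S^1=N^\circ$.

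Finally, $\Gamma$ acts freely on $\til M_+$, and the fiber over a pole is a
single point. So no nontrivial element of $\Gamma$ fixes a pole, and likewise
for $M_-$.
\end{proof}

\section{Construction and classification of the solitons}\label{s:construction}

It remains to list the possible functions $U$, and to build a smooth complete
soliton from each of them.

\subsection{Harmonic functions on the base}

Introduce variables $\nu_\pm$ with $\mu_1=\nu_+-\nu_-$, and define
$x=(x_+,x_-)\in\C^2$ by
\[
x_+=k_+e^{(\mu_++i\nu_+)/k_+},\qquad
x_-=\begin{cases}k_-e^{-(\mu_-+i\nu_-)/k_-}&\text{if }a_-\neq0,\\
\mu_-+i\nu_-&\text{if }a_-=0.\end{cases}
\]
The Euclidean metric is $A(d\mu_+^2+d\nu_+^2)+B(d\mu_-^2+d\nu_-^2)$. Let
$\Lambda$ be the group of Euclidean isometries generated by
$\nu_+\mapsto\nu_++2\pi$ and the flow of $Z=\partial_{\nu_+}+\partial_{\nu_-}$.
Its Haar measure $d\ell$ is normalized by the time of this flow.

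Then $N(a_+,0)=\C^2/\Lambda$. For $a_-\neq0$ the group $\Lambda$ is compact,
$N(a_+,a_-)=(\C^2\setminus0)/\Lambda$, and $|x|^2=k_+^2A+k_-^2B$. In both cases
$|Z|^2=A+B$, and the quotient metric is $q/(A+B)$. For $\Lambda$-invariant
functions, \eqref{f:star} gives
\[
\Delta_{\C^2}U=A^{-1}(U_{++}+U_{11})+B^{-1}(U_{--}+U_{11})=(A+B)\Delta_qU.
\]

For a smooth point $y\in N(a_+,a_-)$ with lift $\til y\in\C^2$, define
\begin{equation}\label{f:green}
G_y(x)=\frac1{2\pi}\int_\Lambda\frac{d\ell}{|x-\ell\til y|^2}.
\end{equation}
This function is harmonic away from $y$. At small Euclidean distance $d$ from
the orbit of $\til y$, it is asymptotic to
$\frac1{2\pi}\int_\R(d^2+|Z|^2t^2)^{-1}dt=1/(2|Z|d)$. Since $r\sim|Z|d$, it has
a pole at $y$. By Harnack's theorem, a sum $\sum_{y\in S}G_y$ which converges
somewhere is harmonic except for poles on $S$.

\begin{lemma}\label{l:harmonic}
Let $U>0$ be harmonic on $N(a_+,a_-)$ except for poles on a closed discrete set
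$S$ of smooth points. Then
\[
U=c+\lambda|x|^{-2}+\sum_{y\in S}G_y,\qquad c,\lambda\geq0,
\]
with $\lambda=0$ if $a_-=0$. If $a_-\neq0$, then $U-\lambda|x|^{-2}$ is harmonic
near $0\in\C^2$. If $U$ descends to $N(a_+,0)/\Z$, then it is constant.
\end{lemma}
\begin{proof}
The lift of $U$ is positive and superharmonic, and it extends as such over the
origin if that is missing. By the Riesz decomposition and Liouville theorems
\cite{AG}, a positive superharmonic function on $\R^4$ is a nonnegative
constant plus the Newtonian potential of its Riesz measure. Here that measure
is $\Lambda$-invariant. It is carried by the orbits over $S$ and, if
$a_-\neq0$, by the origin. On each orbit it is a multiple of Haar measure, and
the condition $2rU\to1$ fixes the multiple. This proves the formula.

If $a_-\neq0$, then $G_y(x)\geq C^{-1}(|x|+|\til y|)^{-2}$ with $C$ independent
of $y$. So convergence allows only finitely many poles in the unit ball. If
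$a_-=0$, then at a fixed point the Green's function of the $j$th
$\Z$-translate of a pole is at least $C^{-1}/|j|$ for large $|j|$. So a periodic
$U$ has no poles.
\end{proof}

\subsection{Smoothness at the poles}

\begin{lemma}\label{l:pole}
Let $U$ have a pole at $y\in Y_\pm$. Then $-*_qdU$ has period $2\pi$ on small
spheres about $y$. A soliton \eqref{f:ansatz} over a punctured ball about $y$
extends smoothly across one added point, which is fixed by the action.
\end{lemma}
\begin{proof}
Use normal coordinates at $y$, with Euclidean metric $q_0$. Write $O_*(r^t)$
for a tensor whose derivatives of each order $j\geq0$ are $O(r^{t-j})$. We have
$q=q_0+O_*(r^2)$ and $\Delta_q(1/r)=O_*(r^{-1})$ away from $y$. So $U-1/(2r)$
is $o(1/r)$ and its Laplacian is in $L^2$. It is therefore bounded, and scaled
Schauder estimates give $U=1/(2r)+O_*(1)$. Thus
\[
-*_qdU=-*_{q_0}d\frac1{2r}+\beta,\qquad\beta=O_*(r^{-1}),\qquad d\beta=0.
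\]
Radial integration from $y$ gives $\beta=d\alpha$ with $\alpha=O_*(1)$. This
proves the claim about the period.

By (D) we may identify the bundle with the Hopf bundle
$\pi\colon\R^4\setminus0\to\R^3\setminus0$, where $r=|w|^2/2$, so that
$\eta=\eta_0+\alpha$ with $\eta_0$ the standard connection. The metric
$q_0/(2r)+2r\eta_0^2$ is Euclidean. Since $\eta_0=O_*(|w|^{-1})$ and
$d\pi=O_*(|w|)$, we find
\[
\bar g:=e^{-f}g=Uq+U^{-1}\eta^2=|dw|^2+O_*(|w|^2).
\]
So $\bar g$ extends to a $C^{1,1}$ metric. Pass to $\bar g$-harmonic
coordinates \cite{DK}. In these $\bar g$ lies in $W^{2,t}$ for all $t<\infty$,
and $\pi$ is $C^2$.

For functions $\psi$ on the base,
$\Delta_{\bar g}(\psi\circ\pi)=U^{-1}(\Delta_q\psi)\circ\pi$. Hence the
components of $\pi$ in $q$-harmonic coordinates are $\bar g$-harmonic. Suppose
that $\bar g\in C^{j,1/2}$ with $j\geq1$. Then $\pi\in C^{j+1,1/2}$. As $f$ and
$\theta$ are pulled back from smooth tensors on $Y_\pm$, we get
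$f\in C^{j+1,1/2}$ and $\theta\in C^{j,1/2}$. The first equation of
\eqref{f:soliton}, with the formula for conformal change, now gives
$\Rc(\bar g)\in C^{j-1,1/2}$. The Ricci operator is elliptic in harmonic
coordinates, so $\bar g\in C^{j+1,1/2}$.

By induction $g$, $f$ and $H$ are smooth. Then $I$ and $J$ extend by (E), and
the action extends smoothly because it is isometric.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{t:existence}]
\textbf{Step 1} (The soliton over $Y_+$). Lift $U$ to $Y_+$. The complement of
the poles is simply connected, and its second homology is generated by small
spheres. By Lemma \ref{l:pole} and (D), it carries a unique circle bundle with
connection of curvature $-*_qdU$. Off the axis this bundle is a soliton, by
Theorem \ref{t:GH} and Proposition \ref{p:reduction}. By \S\ref{ss:base}, the
tensors $g$, $f$ and $H$ are smooth over the axis, so $I$ and $J$ extend by (E).
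Adding a point over each pole by Lemma \ref{l:pole} gives a smooth soliton
$P_+$.

\smallskip\noindent\textbf{Step 2} (The quotient by $\tau_+$). If $|k_+|=1$
there is nothing to do. Otherwise the axis contains no poles. By (D), the
connection-preserving lifts of $\tau_+$ differ by constant rotations. Each lift
acts on the fibers over the axis by a constant, and it has order $|k_+|$ exactly
when this constant is $e^{-2\pi il/k_+}$ for an integer $l$. The resulting
cyclic group acts freely exactly when $l$ is prime to $k_+$. Take $l=l_+$. The
quotient $P_+/\tau_+$ is a smooth soliton over $Y_+/\tau_+$ with the stated
stabilizers.

This is $M$ in case (1). In case (2) the connection is flat, and the generator
of $\Z$ has a circle of lifts to $P_+=Y_+\times S^1$, all commuting with
$\tau_+$. We divide by any one of them.

\smallskip\noindent\textbf{Step 3} (Gluing in case (3)). Construct $P_-/\tau_-$
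in the same way. The group $H_1(N^\circ\setminus S)$ is generated by a
$\mu_1$-circle. By (D), the two pieces can be glued exactly when their
holonomies around one such circle agree, and the result is then unique up to
isomorphism.

Take these circles on a small sphere $\{|x|=\epsilon\}\subset N$, with
coordinates $\kappa=k_+^2A/|x|^2\in[0,1]$ and $\mu_1$. By Step 2, the holonomy of
$P_+/\tau_+$ tends to $e^{2\pi il_+/k_+}$ as $\kappa\to0$. That of $P_-/\tau_-$
tends to $e^{-2\pi il_-/k_-}$ as $\kappa\to1$. From \eqref{f:star} and
$d\kappa=\kappa(1-\kappa)d\Phi$ we compute
\[
-*_qd|x|^{-2}=\frac{d\kappa\wedge d\mu_1}{k_+k_-}.
\]
The remainder $U-\lambda|x|^{-2}$ is smooth near $0\in\C^2$. Its flux through
the sphere is independent of $\epsilon$ and is $O(\epsilon^3)$, so it vanishes.
By Stokes' theorem, the holonomy of either bundle is multiplied by
$e^{-2\pi i\lambda/(k_+k_-)}$ as $\kappa$ goes from $0$ to $1$. So the gluing
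condition is exactly \eqref{f:integral}.

\smallskip\noindent\textbf{Step 4} (Completeness). By \eqref{f:ansatz}, the
orbit space of $(M,g)$ is the quotient of $2U|dx|^2$ by $\Lambda$. In case (3),
put $\varrho=|x|$, so that $U\geq\lambda\varrho^{-2}$. In case (1), put
$\varrho^2=1+|x_+|^2+\mu_-^2$. A positive superharmonic function on $\R^4$ is at
least $C^{-1}(1+|x|^2)^{-1}$, and every $\Lambda$-orbit meets $\{\nu_-=0\}$. So
$U\geq C^{-1}\varrho^{-2}$ here too. In both cases $\log\varrho$ is a proper
function on $M$ with bounded gradient, and $g$ is complete. Case (2) is a
quotient of case (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uniqueness}]
If $\theta\equiv0$, then $I$ and $J$ are parallel and $p$ is a constant in
$(-1,1)$. So $I$ and $K/\sqrt{1-p^2}$ generate a hyperK\"ahler structure. The
solitons of Theorem \ref{t:existence} have nonconstant $p$, and so
$\theta\not\equiv0$. Thus the three cases exclude each other.

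Assume $\theta\not\equiv0$. Since $2\theta^\sharp=JX_J-IX_I$, the fields $X_I$
and $X_J$ do not both vanish. By Proposition \ref{p:symmetry}, the group
$\Isom_0(g)$ is one-dimensional and preserves $I$ and $J$. Both fields are
multiples of its generator $X$, and $df(X)=0$ by \eqref{f:thetadf}.

Suppose first that $X$ generates a circle action. Theorem \ref{t:orbit}
identifies $M/S^1$. By Lemmas \ref{l:local} and \ref{l:harmonic}, the function
$U$ has the form listed in Theorem \ref{t:existence}, with $\lambda\geq0$. If
$a_-\neq0$ and $\lambda=0$, then $U$ is bounded near $0\in\C^2$. A radial
segment towards $0$ then lifts to a divergent path of finite length in $M$,
contrary to completeness. So $\lambda>0$ when $a_-\neq0$.

Away from its fixed points, $\til M_+$ is a circle bundle with curvature
$-*_qdU$ over $Y_+$ minus the poles. By (D) it is isomorphic to the bundle in
Step 1. The isomorphism preserves $(g,I,J)$ by \eqref{f:GH}, and as an isometry
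it extends over the fixed points. So $\til M_+=P_+$. The deck group acts freely
and preserves $\eta$, so it acts as in Step 2. If $a_-\neq0$, the same holds for
$M_-$. The two pieces agree over $N^\circ$, so Step 3 gives
\eqref{f:integral}. Hence $M$ is one of the solitons of Theorem
\ref{t:existence}.

The action has finitely many orbit types, so Borel's inequality
$\dim H^*(M^{S^1},\R)\leq\dim H^*(M,\R)$ applies \cite[\S III.10]{Br}. Thus $S$
is finite if $M$ has finite topological type.

Finally suppose $\Isom_0(g)=\R$. An isometry group acts properly, so this
action is free, and the principal $\R$-bundle $M\to M/\R$ is trivial. The
quotient $M/\Z$ is a complete soliton and a trivial circle bundle. The argument
for circle actions made no use of the dimension of the isometry group, so it
applies to $M/\Z$.
\end{proof}

\begin{rmk}\label{r:empty}
In the last case $a_-=0$, since otherwise the bundle has nonzero degree
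$\pm\lambda/(k_+k_-)$ over a sphere. There are no poles, so $U$ is constant and
$\eta$ is flat. The horizontal lift of $\partial/\partial\mu_1$ is then a second
Killing field on $M$. So case (3) of Theorem \ref{t:uniqueness} never occurs.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ABSU} V.~Apostolov, G.~Barbaro, J.~Streets, and Y.~Ustinovskiy.
Toric geometry of generalized K\"ahler-Ricci solitons. arXiv:2509.01639, 2025.

\bibitem{AGG} V.~Apostolov, P.~Gauduchon, and G.~Grantcharov.
Bi-Hermitian structures on complex surfaces.
\emph{Proc. London Math. Soc. (3)}, 79:414--428, 1999.

\bibitem{AS} V.~Apostolov and J.~Streets.
The nondegenerate generalized K\"ahler Calabi-Yau problem.
\emph{J. Reine Angew. Math.}, 777:1--48, 2021.

\bibitem{AG} D.~Armitage and S.~Gardiner.
\emph{Classical Potential Theory}. Springer, 2001.

\bibitem{Bi} R.~Bielawski.
Complete hyper-K\"ahler $4n$-manifolds with a local tri-Hamiltonian
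$\R^n$-action. \emph{Math. Ann.}, 314:505--528, 1999.

\bibitem{Br} G.~Bredon.
\emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem{CHS} C.~Callan, J.~Harvey, and A.~Strominger.
Supersymmetric string solitons. arXiv:hep-th/9112030, 1991.

\bibitem{DK} D.~DeTurck and J.~Kazdan.
Some regularity theorems in Riemannian geometry.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 14:249--260, 1981.

\bibitem{GH} G.~Gibbons and S.~Hawking.
Gravitational multi-instantons. \emph{Phys. Lett. B}, 78:430--432, 1978.

\bibitem{Hi} N.~Hitchin.
Instantons, Poisson structures and generalized K\"ahler geometry.
\emph{Comm. Math. Phys.}, 265:131--164, 2006.

\bibitem{IP} S.~Ivanov and G.~Papadopoulos.
Vanishing theorems and string backgrounds.
\emph{Classical Quantum Gravity}, 18:1089--1110, 2001.

\bibitem{LB} C.~LeBrun.
Anti-self-dual Hermitian metrics on blown-up Hopf surfaces.
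\emph{Math. Ann.}, 289:383--392, 1991.

\bibitem{Po} M.~Pontecorvo.
Complex structures on Riemannian four-manifolds.
\emph{Math. Ann.}, 309:159--177, 1997.

\bibitem{SY} R.~Schoen and S.-T.~Yau.
Conformally flat manifolds, Kleinian groups and scalar curvature.
\emph{Invent. Math.}, 92:47--71, 1988.

\bibitem{St} J.~Streets.
Classification of solitons for pluriclosed flow on complex surfaces.
\emph{Math. Ann.}, 375:1555--1595, 2019.

\bibitem{SU} J.~Streets and Y.~Ustinovskiy.
The Gibbons-Hawking ansatz in generalized K\"ahler geometry.
arXiv:2009.00778, 2020.

\bibitem{Sw} A.~Swann.
Twists versus modifications. \emph{Adv. Math.}, 303:611--637, 2016.
arXiv:1512.06343.

\end{thebibliography}

\end{document}
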